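\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Convergence of weak entropy solutions of the damped non-isentropic
Euler equations to generalized Barenblatt solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We study the large-time behavior of a finite mass of
ideal gas governed by the full compressible Euler system with frictional
damping, allowing shocks, vacuum and large variations of entropy. For
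isentropic flow the expected limit is the Barenblatt solution, which is fixed
by the mass. When the entropy varies, Darcy's law has an infinite-dimensional
family of self-similar solutions of each mass. We prove that for every
dimension $d\ge2$ and every $\gamma>1$, each uniformly bounded entropy solution
with finite second moment converges to a single member of this family. After
rescaling, the pressure converges in $L^1$ and the density in the Wasserstein
distance. No smallness, symmetry or stable stratification is assumed. In one
dimension the bounds need not be uniform in time, the limit is determined by the
terminal entropy of the particles, and the convergence holds at the optimal rate
$t^{-1/(\gamma+1)}$.

\section{Introduction}

This paper concerns the Euler equations of an ideal gas with frictional damping
in $\R^d$,
\begin{equation}\label{euler}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\
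(\rho u)_t+\dv(\rho u\otimes u)+\nabla p=-\rho u,\\
E_t+\dv((E+p)u)=-\rho|u|^2,
\end{array}\right.
\end{equation}
for an initial density satisfying
\begin{equation}\label{data}
\rho_0\ge0,\qquad \int\rho_0\,dx=M\in(0,\infty),\qquad \int|x|^2\rho_0\,dx<\infty .
\end{equation}
Here $\rho,u,p$ are the density, velocity and pressure,
$E=\frac12\rho|u|^2+\frac{p}{\gamma-1}$ is the total energy, and $\gamma>1$.
The friction coefficient has been set to one by scaling $t$ and $x$. We write
$p=(\rho\theta)^\gamma$, so that $\log\theta$ is a positive multiple of the
specific entropy. System \eqref{euler} describes adiabatic flow through a porous
medium.

Friction is expected to make inertia negligible for large times. The flow should
then obey Darcy's law and transport its entropy:
\begin{equation}\label{darcy}
\bar\rho_t+\dv(\bar\rho\bar u)=0,\qquad \bar\rho\bar u=-\nabla\bar p,\qquad
(\bar p^{1/\gamma})_t+\dv(\bar p^{1/\gamma}\bar u)=0 .
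\end{equation}
For constant $\theta$ this is the porous medium equation, and the reduction was
first justified, away from vacuum, by Hsiao and Liu \cite{HL}.

The isentropic problem with finite mass has a long history. Liu \cite{Liu} found
explicit solutions that approach the Barenblatt solution. Huang, Marcati and Pan
\cite{HMP} proved convergence for $L^\infty$ entropy solutions in one dimension.
The $L^1$ decay exponent, up to an arbitrarily small loss, was shown to be at
least $\frac1{4(\gamma+1)}$ for $\gamma<3$ by Huang, Pan and Wang \cite{HPW},
and at least $\frac1{(\gamma+1)^2}$ for $\gamma\ge2$ by Geng and Huang
\cite{GH}. Luo and Xiao raised it to $\frac{\gamma}{2(\gamma+1)^2}$, first for
$\gamma\ge2$ and $\gamma<\frac97$ \cite{LX1} and then for all $\gamma>1$
\cite{LX2}. Small smooth perturbations of the Barenblatt solution with a physical
vacuum boundary were treated by Luo and Zeng \cite{LZ} in one dimension and by
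Zeng \cite{Zeng} in two and three dimensions.

Much less is known when the entropy varies. Global existence and Darcy's law were
established for small smooth solutions away from vacuum; see Hsiao and Serre
\cite{HS}, Hsiao and Luo \cite{HLuo}, Marcati and Pan \cite{MP}, and Pan
\cite{Pan}. We know of no result on Darcy's law for large weak solutions of
\eqref{euler} with vacuum, in any dimension. There are three obstacles. The
higher-order entropies used in \cite{HPW,LX1} belong to the one-dimensional
isentropic system. Shocks produce entropy, so there is no comparison solution
that can be read off from the data. Finally, in several dimensions the
deceleration of the expanding gas and its friction act together as a gravity
field, and buoyancy may rearrange and mix the layers of different entropy. An
energy argument does not exclude an endless drift among the self-similar states.

In this paper we show that such a drift does not occur: every uniformly bounded
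entropy solution converges to one self-similar solution of \eqref{darcy}. In one
dimension we also identify the limit and find the optimal rate. See Theorems
\ref{thm1} and \ref{thm2}, and Remark \ref{rm1} for their scope.

Section 2 introduces the self-similar solutions and states the main results.
Section 3 derives the rescaled equations and the energy estimate. Section 4 shows
that the pressure is hydrostatic up to an error that is square summable in
logarithmic time. The theorems are proved in Section 5, and three lemmas on
profiles are collected in the Appendix.

\section{Preliminaries and main results}

Constants $C$ may depend on the solution but not on time, and $f\simeq g$ means
$C^{-1}g\le f\le Cg$. We write $W_1,W_2$ for the Wasserstein distances between
densities of mass $M$. Statements at a fixed time, and limits as $t\to\infty$,
are understood outside a null set of times.

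\begin{definition}\label{def}
Let $\rho\ge0$, $u$ and $\theta>0$ be bounded on $(0,T)\times\R^d$ for each $T$,
and let $p=(\rho\theta)^\gamma$. We call $(\rho,u,\theta)$ an entropy solution of
\eqref{euler}--\eqref{data} if $\rho$ takes the initial value $\rho_0$ weakly,
and if the first two equations of \eqref{euler} and the inequalities
\begin{equation}\label{ineq}
E_t+\dv((E+p)u)\le-\rho|u|^2,\qquad (\rho\theta)_t+\dv(\rho\theta u)\ge0
\end{equation}
hold in distributions for $t>0$. The solution is uniformly bounded if
$\rho+|u|+\theta+\theta^{-1}\le C$ on $(0,\infty)\times\R^d$.
\end{definition}

The function $-\rho\theta=-p^{1/\gamma}$ is a convex entropy, the limiting member
of Harten's family \cite{Har}. So the definition covers the bounded weak
solutions of \eqref{euler} that satisfy the inequalities for all convex
entropies. Because an energy inequality is allowed, it also covers the $L^\infty$
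entropy solutions of the isentropic system, for which $\theta$ is constant.

Next we describe the self-similar solutions. Set
\[
a=d(\gamma-1),\qquad R(t)=((a+2)t)^{\frac1{a+2}},\qquad
\bar u=\frac{\dot R}{R}\,x .
\]
A \emph{profile} is a pair of nonnegative integrable functions $(n_*,P_*)$ with
$\int n_*=M$, $\int|y|^2n_*<\infty$ and
\begin{equation}\label{hydro}
\nabla P_*+n_*y=0 .
\end{equation}
It generates the \emph{generalized Barenblatt solution} of \eqref{darcy},
\begin{equation}\label{bar}
\bar\rho=R^{-d}n_*(x/R),\qquad \bar p=R^{-d\gamma}P_*(x/R).
\end{equation}
Every measurable function $\theta_*(r)\simeq1$ gives a profile
\begin{equation}\label{regular}
P_*(y)=\Big(c-\frac{\gamma-1}{\gamma}\int_0^{|y|}\frac{s\,ds}{\theta_*(s)}
\Big)_+^{\frac\gamma{\gamma-1}},\qquad n_*=\frac{P_*^{1/\gamma}}{\theta_*},
\end{equation}
where $c>0$ is fixed by the mass. We call these profiles \emph{regular}. The
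classical Barenblatt solution corresponds to constant $\theta_*$.

Our main result is the following.

\begin{theorem}\label{thm1}
Let $d\ge2$ and $\gamma>1$, and let $(\rho,u,\theta)$ be a uniformly bounded
entropy solution of \eqref{euler}--\eqref{data}. Then there is a regular profile
such that, with $\bar\rho,\bar p$ given by \eqref{bar},
\begin{equation}\label{conv}
R^{-1}W_2(\rho,\bar\rho)+R^a\|p-\bar p\|_{L^1}
+R^a\int\rho|u-\bar u|^2dx\longrightarrow0\quad\text{as }t\to\infty,
\end{equation}
and
\begin{equation}\label{darcyint}
\int_1^\infty R^a\int\rho|u-\bar u|^2dx\,dt<\infty .
\end{equation}
Conversely, every regular profile is the limit of such a solution.
\end{theorem}

The weights in \eqref{conv} are the natural ones, since $\bar\rho$ has width of
order $R$ and $\|\bar p\|_{L^1}\simeq R^{-a}$. Estimate \eqref{darcyint}
expresses Darcy's law: the corresponding integral of $\bar\rho|\bar u|^2$
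diverges.

For $d=1$ and $\xi\in(0,M)$, let $\vartheta(\xi,t)$ be the value of $\theta$ at
the point that has mass $\xi$ on its left.

\begin{theorem}\label{thm2}
Let $d=1$ and $\gamma>1$, and let $(\rho,u,\theta)$ be any entropy solution of
\eqref{euler}--\eqref{data}. Then $\vartheta(\cdot,t)$ increases to a function
$\vartheta_\infty\in L^1_{\rm loc}(0,M)$. Let $(n_*,P_*)$ be the profile that
Lemma \ref{A2} associates with $\vartheta_\infty$. For $t\ge1$ we have:

\noindent(i) $\|\rho-\bar\rho\|_{L^1}\to0$, and
\begin{equation}\label{rate}
R^{-1}W_2(\rho,\bar\rho)+R^a\|p-\bar p\|_{L^1}
+\Big(R^a\int\rho|u-\bar u|^2dx\Big)^{1/2}\le Ct^{-\frac1{\gamma+1}};
\end{equation}

\noindent(ii) if $\vartheta_\infty$ has bounded variation and a positive lower
bound, then $\|\rho-\bar\rho\|_{L^1}\le Ct^{-\frac1{\gamma+1}}$.

\noindent The exponent $\frac1{\gamma+1}$ is optimal for the density and for the
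pressure.
\end{theorem}

\begin{remark}\label{rm1}
For isentropic flow, part (ii) gives the exponent $\frac1{\gamma+1}$ in place of
the exponent $\frac\gamma{2(\gamma+1)^2}$ of \cite{LX1,LX2}. We assume a finite
second moment, whereas those papers assume that the primitive of the initial
perturbation is in $L^2$.

The theorems describe all solutions in the stated classes, but they are not
existence theorems. For the full Euler system with general large data, global
existence of bounded solutions is an open problem, and the uniform bounds in
Theorem \ref{thm1} are a hypothesis. For $d\ge2$ we obtain neither a rate nor
strong convergence of the density, and we do not compute $\theta_*$ from the data.
\end{remark}

\begin{remark}\label{rm2}
The converse in Theorem \ref{thm1} includes buoyantly unstable stratifications,
so the limit cannot be found by minimizing an energy. We proceed as follows. In
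the time $\tau=\log R$, the energy estimate makes the rescaled velocity square
integrable but not integrable. We therefore look for quantities whose variation
is \emph{quadratic} in the velocity. The mass enclosed by a sphere is not one of
them. It becomes one, in a weak sense, if the sphere is moved so that it encloses
a fixed amount of $\int p^{1/\gamma}dx$ (Lemmas \ref{flux} and \ref{drift}). The
proof needs a strong estimate of the pressure of a discontinuous solution. This
comes from the observation that the momentum and energy equations together
prescribe the whole space-time gradient of $E$ (Lemma \ref{high}).

The relative energy in Lemma \ref{flux} is a local form of Lorenz's available
potential energy \cite{Lor}, and the balance between buoyancy flux and
dissipation is classical for stratified fluids. Related energy arguments for
stable stratifications of the incompressible porous media equation appear in
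\cite{Elg,Park}. In one dimension we add to the energy a multiple of the
derivative of $W_2^2$. This device is taken from Carrillo, Choi and Tse
\cite{CCT}, and it builds on Otto's approach to the porous medium equation
\cite{Otto}. The new point there is to compare with the terminal entropy, whose
deficit appears with a favorable sign.
\end{remark}

\section{Auxiliary results}

On a bounded time interval, all densities and fluxes in Definition \ref{def} are
$O(\rho)$. A cutoff argument shows that the mass is conserved and that the second
moment stays finite. The same argument allows test functions that are locally
Lipschitz and grow at most quadratically, together with their derivatives.

Introduce the variables
\[
\tau=\log R,\qquad y=x/R,\qquad \ep=\dot R/R=e^{-(a+2)\tau},\qquad d\tau=\ep\,dt,
\]
and the unknowns
\[
n=R^d\rho,\qquad v=R^{a+1}(u-\bar u),\qquad P=R^{d\gamma}p,\qquad
\Theta=P^{1/\gamma}=n\theta .
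\]
We also put
\[
\mathcal E=\frac\ep2n|v|^2+\frac P{\gamma-1},\qquad \omega=1-(a+1)\ep,\qquad
b=1+\Big(1-\frac a2\Big)\ep .
\]
Let $\nu_0\ge0$ be the defect measure in the first inequality of \eqref{ineq}.

\begin{lemma}\label{eqs}
There are measures $\mu,\nu\ge0$, with $\nu$ the image of $R^a\nu_0$ under
$(t,x)\mapsto(\tau,y)$, such that
\begin{gather}
n_\tau+\dv(nv)=0,\qquad \Theta_\tau+\dv(\Theta v)=\mu,\label{mass}\\
(\ep nv)_\tau+\dv(\ep nv\otimes v)+\nabla P+\omega ny=-(1+2\ep)nv,\label{mom}\\
\mathcal E_\tau+\dv((\mathcal E+P)v)+\omega nv\cdot y=-bn|v|^2-\nu .\label{en}
\end{gather}
\end{lemma}

\begin{proof}
Let $w=u-\bar u$ and $E_1=E-\rho u\cdot\bar u+\frac12\rho|\bar u|^2
=\frac12\rho|w|^2+\frac p{\gamma-1}$. We have $\nabla\bar u=\ep I$ and
$\bar u_t+\bar u\cdot\nabla\bar u=-(a+1)\ep\bar u$. Linear combinations of the
balance laws, with smooth coefficients, give
\begin{align*}
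(\rho w)_t+\dv(\rho w\otimes u)+\nabla p&=-\omega\rho\bar u-(1+\ep)\rho w,\\
(E_1)_t+\dv(E_1u+pw)&=-\omega\rho w\cdot\bar u-(1+\ep)\rho|w|^2-d\ep p-\nu_0 .
\end{align*}
Now apply the identity
$R^d(f_t+\dv_x(fu))=\ep\big((R^df)_\tau+\dv_y(R^dfv)\big)$
to $f=\rho$, $\rho\theta$, $\rho w/R$ and $R^aE_1$.
\end{proof}

Fix $\tau_0$ such that $\omega\ge\frac12$ and $b-3\ep\ge\frac12$ for
$\tau\ge\tau_0$. From now on $\tau\ge\tau_0$. Define
\[
K(\tau)=\int n|v|^2dy,\qquad
F(\tau)=\int\Big(\mathcal E+\frac\omega2n|y|^2\Big)dy .
\]

\begin{lemma}\label{energy}
The function $F$ is bounded, has a limit as $\tau\to\infty$, and satisfies
$F'\le-bK+C\ep$. Moreover $\int_{\tau_0}^\infty K\,d\tau<\infty$, and $\nu$ has
finite mass. If the solution is uniformly bounded, then $\mu$ has finite mass and
$\int\Theta\,dy$ increases to a number $\Sigma\in(0,\infty)$.
\end{lemma}

\begin{proof}
Integrate \eqref{en} in $y$, and test the first equation of \eqref{mass} with
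$\frac\omega2|y|^2$. This gives
\[
F'+bK+\int\nu=\frac{\omega'}2\int n|y|^2\le C\ep F .
\]
Since $\ep$ is integrable, the assertions on $F$, $K$ and $\nu$ follow. The last
assertion follows from \eqref{mass} and $\int\Theta\simeq M$.
\end{proof}

Since $K\,d\tau=R^a\int\rho|u-\bar u|^2dx\,dt$, this already proves
\eqref{darcyint}.

We shall measure differences of pressures by
\[
\mathcal H(P|\hat P)=\frac P{\gamma-1}
-\frac\gamma{\gamma-1}\hat P^{1-\frac1\gamma}P^{\frac1\gamma}+\hat P
\]
and by
\[
\Lambda(z)=(1+z^2)^{q/2}-1,\qquad q=2-\frac1\gamma\in(1,2).
\]
The function $\Lambda$ is convex and $\Lambda(z)\simeq\min(z^2,|z|^q)$. In
particular $\Lambda(z+z')\le C\Lambda(z)+C\Lambda(z')$.

\begin{lemma}\label{elem}
For $P,\hat P\ge0$ we have $\mathcal H(P|\hat P)\simeq(P-\hat P)^2/(P+\hat P)$.
Furthermore,
\begin{align}
\Lambda(P-\hat P)&\le C|P^{q/2}-\hat P^{q/2}|^2
&&\text{if }\hat P\le C,\label{el1}\\
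\mathcal H(P|\hat P)+P^{\frac1\gamma}
\big|P^{1-\frac1\gamma}-\hat P^{1-\frac1\gamma}\big|^2
&\le C\Lambda(P-\hat P)&&\text{if }\hat P\simeq1 .\label{el2}
\end{align}
\end{lemma}

\begin{proof}
The function $\mathcal H$ is homogeneous of degree one, and it is the Taylor
remainder of $\Theta^\gamma/(\gamma-1)$ at $\hat P^{1/\gamma}$. The first claim
follows by comparing the two sides for $P/\hat P$ near $0$, $1$ and $\infty$. For
bounded $P$, \eqref{el1} follows from the mean value theorem, and the left side
of \eqref{el2} is $O((P-\hat P)^2)$. For large $P$, both sides of each inequality
are comparable to $P^q$.
\end{proof}

\section{Properties of the pressure}

In this section and in Subsection \ref{s51}, $d\ge2$, the solution is uniformly
bounded, and $k$ is a large integer. In particular $n\simeq\Theta$. Put
$I_k=[k,k+2]$, $I_k'=[k-1,k+3]$ and
\[
\delta_k^2=e^{-k}+\int_{k-2}^{k+4}K\,d\tau+(\mu+\nu)([k-2,k+4]\times\R^d).
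\]
By Lemma \ref{energy}, $\sum_k\delta_k^2<\infty$.

Let $\av f(r)$ be the mean of $f$ over the sphere $S_r=\{|y|=r\}$. The
hydrostatic pressure of a density $n$ of mass $M$ is
\[
H[n](r)=\int_r^\infty s\av n(s)\,ds=\frac1{|S_1|}\int_{|y|>r}|y|^{2-d}n\,dy
\le Cr^{2-d}.
\]
Fix $0\le\eta\in C_c^\infty(0,1)$ with $\int\eta=1$. Define the radial,
time-independent functions
\[
n_k=\int\eta(\tau-k)\av n\,d\tau,\qquad
\Theta_k=\int\eta(\tau-k)\av\Theta\,d\tau,\qquad H_k=H[n_k].
\]

\begin{proposition}\label{press}
For $0<r_0<r_1$ there is a constant $C$, independent of $k$, such that
\begin{gather}
\int_{I_k}\!\int P^q\,dy\,d\tau\le C,\label{Lq}\\
\int_{I_k}\av P(r)\,d\tau\le C\quad\text{for a.e. }r\ge r_0,\label{sph}\\
\int_{I_k}\!\int_{r_0<|y|<r_1}\Lambda(P-H_k)\,dy\,d\tau\le C\delta_k^2 .\label{main}
\end{gather}
\end{proposition}

We split the pressure at unit scale in the original variables
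$z=(t,x)\in\R^{1+d}$. Let $\varphi$ be the square of a smooth radial function
supported in the unit ball of $\R^{1+d}$, with $\int\varphi=1$. Then
$\varphi+|\nabla_z\varphi|\le C\varphi^{1/2}$. Regard
\[
Q=R^{d\gamma}\,\varphi*p,\qquad N=R^d\,\varphi*\rho
\]
as functions of $(\tau,y)$. Jensen's inequality and Lemma \ref{energy} give
\begin{equation}\label{NQ}
N\le CQ^{1/\gamma},\qquad \int\big(Q+N(1+|y|^2)\big)dy\le C,\qquad
W_1(N,n)\le Ce^{-\tau}.
\end{equation}
For the last bound we used $W_1(\rho(t),\rho(t'))\le C|t-t'|$, which holds
because $u$ is bounded.

\begin{lemma}\label{low}
There is a function $f\ge0$ such that
\begin{equation}\label{Qeq}
|\nabla Q+Ny|\le CN^{1/2}f,\qquad \int_{I_k'}\!\int f^2\,dy\,d\tau\le C\delta_k^2 .
\end{equation}
Moreover, $\int_{I_k'}\int Q^q\,dy\,d\tau\le C$.
\end{lemma}

\begin{proof}
Mollify the momentum and mass equations and evaluate them at $z$. Subtracting
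$\bar u(z)$ times the second from the first, we find
\begin{multline*}
\nabla(\varphi*p)(z)+(\varphi*\rho)(z)\,\bar u(z)\\
=-\int\rho(z')\big(u(z')-\bar u(z)\big)
\big(\varphi+\varphi_t+u(z')\cdot\nabla\varphi\big)(z-z')\,dz' .
\end{multline*}
By the Cauchy--Schwarz inequality, the right side is at most
$C(\varphi*\rho)^{1/2}f_0$, where
\[
f_0^2(z)=\int_{|z'-z|<1}\rho(z')|u(z')-\bar u(z)|^2dz' .
\]
Multiplying by $R^{d\gamma+1}$ gives the first inequality of \eqref{Qeq} with
$f=R^{a+1+d/2}f_0$. We have $f^2dy\,d\tau=R^af_0^2dx\,dt$, and
$|\bar u(z')-\bar u(z)|\le C(t^{-1}+|x'|t^{-2})$ for $|z'-z|<1$. Hence
\[
\int_{I_k'}\!\int f^2\le C\int_{k-2}^{k+4}K\,d\tau+Ce^{-2k}\le C\delta_k^2 .
\]

Since $\frac q2-1=-\frac1{2\gamma}$, \eqref{NQ} and \eqref{Qeq} imply
$|\nabla Q^{q/2}|\le C(N^{1/2}|y|+f)$. At zeros of $Q$ this is justified by first
adding a positive constant to $Q$. The last claim now follows from the
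Gagliardo--Nirenberg inequality $\|g\|_2\le C(\|\nabla g\|_2+\|g\|_{2/q})$,
applied to $g=Q^{q/2}$.
\end{proof}

\begin{lemma}\label{high}
Estimate \eqref{Lq} holds, and $\int_{I_k}\int|P-Q|^q\,dy\,d\tau\le Ce^{-k}$.
\end{lemma}

\begin{proof}
The energy and momentum equations can be written as
\begin{align*}
E_t&=-\dv((E+p)u)-\rho|u|^2-\nu_0,\\
(\gamma-1)\nabla E&=-(\rho u)_t
-\dv\Big(\rho u\otimes u-\frac{\gamma-1}2\rho|u|^2I\Big)-\rho u .
\end{align*}
Recall that $p\le C\rho$ and $|u|\le C$. Apart from the term $\nu_0$, each
component of $\nabla_zE$ therefore has the form
$\dv_z\mathcal A+\mathcal A'$ with $|\mathcal A|+|\mathcal A'|\le C\rho|u|$.
Testing the first equation with a cutoff function also shows that
$\nu_0(\mathbb B)\le Cr^d$ for each ball $\mathbb B\subset\{t>1\}$ of radius
$r\le1$.

Let $\Gamma$ be the fundamental solution of $\Delta_z$, and let
$\Psi=\nabla_z(\Gamma-\varphi*\Gamma)$. By the mean value property, $\Psi$
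vanishes outside the unit ball. Also $|\Psi(z)|\le C|z|^{-d}$, and
\[
E-\varphi*E=\sum_j\Psi_j*\partial_jE .
\]
Convolution with $\Psi_j$ is bounded on $L^q$. So is convolution with
$\partial_i\Psi_j$, by the Calder\'on--Zygmund theorem \cite{St}. Let
$\tilde\nu$ be a restriction of $\nu_0$ to a time interval, of total mass
$|\tilde\nu|$. The function $r^{-d}\mathbf 1_{\{|z|<r\}}*\tilde\nu$ is bounded by
$C$ and has integral $Cr|\tilde\nu|$. Its $L^q$ norm is thus at most
$C(r|\tilde\nu|)^{1/q}$. Summing over $r=2^{-j}$ gives
$\|\Psi*\tilde\nu\|_q^q\le C|\tilde\nu|$.

Let $J$ be an interval of times $t$, and let $J^+$ be its $1$-neighborhood. Since
$|E-\frac p{\gamma-1}|\le C\rho|u|$, we have shown that
\begin{equation}\label{cz}
\int_J\!\int|p-\varphi*p|^q\,dx\,dt
\le C\int_{J^+}\!\int(\rho|u|)^q\,dx\,dt+C\nu_0(J^+\times\R^d).
\end{equation}

Suppose that $J^+$ is contained in the interval $J_0$ corresponding to
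$\tau\in I_k'$, so that $R\simeq e^k$. Let $X(J)$ be the integral of
$P^q\,dy\,d\tau$ over the times in $J$. Note that
$P^q\,dy\,d\tau=R^{a-2}p^q\,dx\,dt$. By Lemma \ref{energy}, both
$\int_{J^+}\int\rho|u|^2$ and $\nu_0(J^+\times\R^d)$ are at most $Ce^{-ak}$.
H\"older's inequality and $\rho^{2\gamma-1}\le Cp^q$ give
\[
\int_{J^+}\!\int(\rho|u|)^q\le
C\Big(\int_{J^+}\!\int\rho|u|^2\Big)^{q/2}\Big(\int_{J^+}\!\int p^q\Big)^{1-q/2}.
\]
Multiplying \eqref{cz} by $e^{(a-2)k}$, we obtain
\begin{equation}\label{iter}
\iint_{t\in J}|P-Q|^q\,dy\,d\tau\le Ce^{-qk}X(J^+)^{\frac1{2\gamma}}+Ce^{-2k}.
\end{equation}
Together with Lemma \ref{low}, this yields $X(J)\le C+Ce^{-qk}X(J^+)$.

To start the iteration, $p\le C$ gives $P^{q-1}\le CR^a$ and hence
$X(J_0)\le Ce^{ak}$. Let $J_i$ be $J_0$ shortened by $i$ at both ends. Then
$X(J_i)\le C_i(1+e^{(a-iq)k})$. Fix $i\ge a/q$. For large $k$, the interval
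$J_{i+1}$ contains all times with $\tau\in I_k$. This proves \eqref{Lq}, and
\eqref{iter} with $J=J_{i+1}$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{press}]
We first prove \eqref{sph}. Let $0\le\chi\in C_c^\infty(r_0,\infty)$ satisfy
$\int\chi s^{d-1}ds=1$. Set
\[
Z(y)=\frac y{|y|^d}\int_0^{|y|}\chi(s)s^{d-1}ds .
\]
Then $\dv Z=\chi(|y|)$, $|Z|\le r_0^{1-d}$ and $\nabla Z\ge-(d-1)r_0^{-d}I$ as a
symmetric matrix. Test \eqref{mom} with $Z$ times a nonnegative time cutoff that
equals one on $I_k$ and is supported in $I'_k$. By Lemma \ref{energy},
\[
\int_{I_k}\!\int P\chi\le C\int_{I_k'}\!\int n\big(|y|+|v|+|v|^2\big)\le C,
\]
with $C$ independent of $\chi$. This is \eqref{sph}. In particular
$\int_{I_k}\av n\,d\tau\le C$ for a.e.\ $r\ge r_0$.

For \eqref{main} we write
\[
P-H_k=(P-Q)+(Q-\av Q)+(\av Q-H[N])+(H[N]-H[n])+(H[n]-H_k)
\]
and estimate the integral of $\Lambda$ of each term. The first term is covered by
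Lemma \ref{high}.

\emph{Third term.} Average the radial component of \eqref{Qeq} over spheres and
integrate from $r$ to $\infty$. As $Q$ is integrable in $y$, we get
\begin{equation}\label{third}
|\av Q-H[N]|\le Cr_0^{1-d}\int N^{1/2}f\,dy\le C\|f(\tau)\|_2,\qquad r\ge r_0 .
\end{equation}
This term thus contributes $O(\delta_k^2)$.

\emph{Second term.} The vector $Ny$ is radial. By \eqref{NQ} and \eqref{Qeq}, the
tangential gradient of $g=Q^{q/2}$ is therefore bounded by $Cf$. The Poincar\'e
inequality on $S_r$ gives $\av{|g-\av g|^2}\le C\av{f^2}$ for $r\le r_1$. Now
$\av Q^{q/2}$ is the $L^{2/q}$ norm of $g$ for the normalized measure on $S_r$,
and $1<2/q<2$. It differs from $\av g$ by at most $\av{|g-\av g|^2}^{1/2}$. Hence
\[
\big\langle|Q^{q/2}-\av Q^{q/2}|^2\big\rangle\le C\av{f^2}.
\]
If $\|f(\tau)\|_2\le1$, then $\av Q\le C$ by \eqref{third}, and \eqref{el1}
applies. Otherwise $\av Q^q\le C\|f(\tau)\|_2^2$, and we use
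$\Lambda(Q-\av Q)\le C(Q^q+\av Q^q)$. In both cases
\[
\Lambda(Q-\av Q)\le C|Q^{q/2}-\av Q^{q/2}|^2+C\|f(\tau)\|_2^2 ,
\]
so this term contributes $O(\delta_k^2)$.

\emph{Fourth term.} Both $H[N]$ and $H[n]$ are bounded on $[r_0,r_1]$. If
$|\chi|\le1$ and $\chi$ is supported in $[r_0,r_1]$, the function
$|y|^{2-d}\int_0^{|y|}\chi\,dr$ has Lipschitz constant at most $C$. By duality
and \eqref{NQ},
\[
\int_{r_0}^{r_1}|H[N]-H[n]|\,dr\le CW_1(N,n)\le Ce^{-k}.
\]

\emph{Fifth term.} With $j=nv\cdot y/|y|$, the continuity equation gives
\[
\partial_\tau H[n]=r\av j+(2-d)\int_r^\infty\av j\,ds .
\]
Since $H_k$ is an average of $H[n]$ over times in $I_k$, for $\tau\in I_k$ and
$r_0<r<r_1$ we have
\[
|H[n]-H_k|^2\le C\int_{I_k}\av n\,d\tau\int_{I_k}\av{n|v|^2}\,d\tau
+C\int_{I_k}K\,d\tau .
\]
By \eqref{sph}, the integral of the right side over $(r_0,r_1)$ is
$O(\delta_k^2)$. The proof is complete.
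\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm1}}\label{s51}

Let
\[
m_k(r)=\int_{|y|<r}n_k\,dy,\qquad \sigma_k(r)=\int_{|y|<r}\Theta_k\,dy .
\]
We shall prove that $m_k$, viewed as a function of $\sigma_k$, converges.

Let $\zeta(\tau)=\int_{\tau-k-1}^{\tau-k}\eta$, which is supported in $I_k$, and
define the fluxes
\[
A(r)=\int\zeta\int_{S_r}nv\cdot\frac y{r}\,dS\,d\tau,\qquad
B(r)=\int\zeta\int_{S_r}\Theta v\cdot\frac yr\,dS\,d\tau .
\]
As $\zeta'=\eta(\cdot-k)-\eta(\cdot-k-1)$, equations \eqref{mass} give
\begin{equation}\label{incr}
m_{k+1}-m_k=-A,\qquad \sigma_{k+1}-\sigma_k=-B+O(\delta_k^2)
\qquad\text{for a.e. }r.
\end{equation}
The $\Theta_k$ are bounded in $L^\gamma$ and have bounded second moments. Thus
\begin{equation}\label{tight}
\sigma_k(r)\le Cr^{d(1-1/\gamma)},\qquad
\sigma_k(\infty)-\sigma_k(r)\le Cr^{-2},\qquad \sigma_k(\infty)\to\Sigma,
\end{equation}
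and the $\sigma_k$ are equicontinuous. Since $\|B\|_{L^1}\le C\delta_k$, it
follows that $\sup_r|\sigma_{k+1}-\sigma_k|\to0$.

Fix a small $s_0>0$ and let
$\mathcal R_k=\{r:s_0\le\sigma_k(r)\le\Sigma-s_0\}$. By \eqref{tight}, for large
$k$ this interval lies in a fixed interval $[r_0,r_1]\subset(0,\infty)$. For
$r\in\mathcal R_k$, the mass of $n_k$ outside $S_r$ is bounded below, and half of
that mass lies in a fixed ball. Therefore $H_k$ is bounded below on
$\mathcal R_k$. Combining this with \eqref{sph} and the Cauchy--Schwarz
inequality, we get
\begin{equation}\label{bds}
H_k\simeq1,\quad n_k+\Theta_k+\Theta_{k+1}\le C\quad\text{on }\mathcal R_k,\qquad
\|A\|_{L^2(\mathcal R_k)}+\|B\|_{L^2(\mathcal R_k)}\le C\delta_k .
\end{equation}

\subsubsection{The buoyancy flux}

Each of $A$ and $B$ is of order $\delta_k$. The next lemma shows that one
combination of them is, in a weak sense, of order $\delta_k^2$.

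\begin{lemma}\label{flux}
For every Lipschitz function $g(r)$ supported in $\mathcal R_k$,
\[
\Big|\int g\,r\,\big(A-n_kH_k^{-1/\gamma}B\big)dr\Big|
\le C\|g\|_{W^{1,\infty}}\delta_k^2 .
\]
\end{lemma}

\begin{proof}
Assume $\|g\|_{W^{1,\infty}}\le1$, and regard $g$ as a radial function of $y$.
Test \eqref{en} with $\zeta g$. On its support
$\ep|v|\le C\ep(R^{a+1}+r_1)\le C$. So all kinetic terms, including the cubic
flux, are $O(\delta_k^2)$. The same is true of the terms containing $\nu$ or
$\omega-1$. Hence
\[
\int g\,rA\,dr=\iint\zeta'g\frac P{\gamma-1}
+\frac\gamma{\gamma-1}\iint\zeta Pv\cdot\nabla g+O(\delta_k^2).
\]
Let $h=\frac\gamma{\gamma-1}H_k^{1-1/\gamma}$. Then
$\nabla h=-n_kH_k^{-1/\gamma}y$, so $gh$ is Lipschitz by \eqref{bds}. Testing the
second equation of \eqref{mass} with $\zeta gh$ gives
\[
\int g\,r\,n_kH_k^{-1/\gamma}B\,dr=\iint\zeta'gh\Theta
+\iint\zeta h\Theta v\cdot\nabla g+O(\delta_k^2).
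\]
Subtract the two identities and add $\iint\zeta'gH_k=0$. Up to $O(\delta_k^2)$,
the integral in the lemma equals
\[
\iint\zeta'g\,\mathcal H(P|H_k)+\frac\gamma{\gamma-1}
\iint\zeta\,\Theta\big(P^{1-\frac1\gamma}-H_k^{1-\frac1\gamma}\big)v\cdot\nabla g .
\]
By \eqref{el2} and $\Theta\le Cn$, both integrands are bounded by
$C\Lambda(P-H_k)+Cn|v|^2$. Now apply \eqref{main}.
\end{proof}

\subsubsection{Convergence of the stratification}

\begin{lemma}\label{drift}
For each $\phi\in C_c^\infty(0,\Sigma)$, the sequence
$\Phi_k=\int_0^\infty\phi(\sigma_k)\,m_k'\,dr$ satisfies
$|\Phi_{k+1}-\Phi_k|\le C_\phi\delta_k^2$. In particular, it converges.
\end{lemma}

\begin{proof}
Choose $s_0$ so that $\phi$ is supported in $[2s_0,\Sigma-2s_0]$. We have
$m_k'=|S_r|n_k$ and $\sigma_k'=|S_r|\Theta_k$. Integration by parts and
\eqref{incr} give
\[
\Phi_{k+1}-\Phi_k=\int\big(\phi(\sigma_{k+1})-\phi(\sigma_k)\big)|S_r|n_k\,dr
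+\int\phi'(\sigma_{k+1})|S_r|\Theta_{k+1}A\,dr .
\]
For large $k$, both integrands vanish outside $\mathcal R_k$.

On $\mathcal R_k$ we have $|\Theta-H_k^{1/\gamma}|\le C|P-H_k|$. Therefore
\[
|\Theta_{k+1}-H_k^{1/\gamma}|\le C\lambda,\qquad
\lambda(r):=\int\eta(\tau-k-1)\av{|P-H_k|}\,d\tau .
\]
By \eqref{sph}, $\lambda$ is bounded, so $\lambda^2\le C\Lambda(\lambda)$.
Jensen's inequality and \eqref{main} then give
$\|\Theta_{k+1}-H_k^{1/\gamma}\|_{L^2(\mathcal R_k)}\le C\delta_k$. Moreover, by
\eqref{incr},
\begin{align*}
\phi(\sigma_{k+1})-\phi(\sigma_k)&=-\phi'(\sigma_k)B+O(B^2+\delta_k^2),\\
\phi'(\sigma_{k+1})&=\phi'(\sigma_k)+O(|B|+\delta_k^2).
\end{align*}
In view of \eqref{bds}, we conclude that
\[
\Phi_{k+1}-\Phi_k=\int\phi'(\sigma_k)|S_r|\big(H_k^{1/\gamma}A-n_kB\big)dr
+O(\delta_k^2).
\]
This is the integral in Lemma \ref{flux} for
$g=\phi'(\sigma_k)|S_r|H_k^{1/\gamma}/r$. Since $H_k'=-rn_k$, the bounds
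\eqref{bds} show that $\|g\|_{W^{1,\infty}}\le C_\phi$.
\end{proof}

\subsubsection{Completion of the proof}

Every sequence of integers $k\to\infty$ has a subsequence along which
$n_k\rightharpoonup n_*$ and $\Theta_k\rightharpoonup\Theta_*$ weakly in
$L^\gamma\cap L^1$. The limits are radial, $n_*\simeq\Theta_*$, $\int n_*=M$ and
$\int\Theta_*=\Sigma$. Also $H_k\to P_*:=H[n_*]$ pointwise, and boundedly on
annuli. We claim that, along the subsequence,
\begin{equation}\label{strong}
\int_{I_k}\!\int|P-P_*|\,dy\,d\tau\to0 .
\end{equation}
On annuli this follows from \eqref{main}. Small balls contribute uniformly little
by \eqref{Lq}. So do the exteriors of large balls, because
$P=P^{q/2}\Theta^{1/2}$ gives
\[
\int_{I_k}\!\int_{|y|>r}P\le\Big(\int_{I_k}\!\int P^q\Big)^{1/2}
\Big(\int_{I_k}\!\int_{|y|>r}\Theta\Big)^{1/2}\le\frac Cr .
\]
This proves \eqref{strong}, and hence $\Theta_*=P_*^{1/\gamma}$. Where $P_*>0$ we
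thus have $P_*'=-rP_*^{1/\gamma}/\theta_*$, with $\theta_*=\Theta_*/n_*\simeq1$.
Integration shows that $(n_*,P_*)$ is a regular profile.

Let $\sigma_*(r)=\int_{|y|<r}\Theta_*$, and express $\theta_*$ as a function of
$s=\sigma_*(r)\in(0,\Sigma)$. Since $\sigma_k\to\sigma_*$ uniformly along the
subsequence,
\[
\lim_k\Phi_k=\int\phi(\sigma_*(|y|))\,n_*\,dy
=\int_0^\Sigma\frac{\phi(s)}{\theta_*(s)}\,ds .
\]
By Lemma \ref{drift}, the left side does not depend on the subsequence. Neither,
then, does $\theta_*(s)$. By Lemma \ref{A1}, the profile itself does not depend
on the subsequence. So \eqref{strong} holds for the full sequence.

It remains to remove the averages. Test \eqref{mom} with $\eta(\tau-k)Z(y)$,
where $Z\in C_c^\infty(\R^d;\R^d)$. Using \eqref{strong}, we get
\[
\iint\eta(\tau-k)\,ny\cdot Z\longrightarrow\int P_*\dv Z=\int n_*y\cdot Z .
\]
Every $\chi\in C_c^\infty(\R^d\setminus\{0\})$ has the form $y\cdot Z$. By
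\eqref{mass}, $\int n\chi$ and $\int\Theta\chi$ oscillate by $O(\delta_k)$ on
$I_k$. Consequently $n(\tau)\rightharpoonup n_*$ and
$\Theta(\tau)\rightharpoonup\Theta_*$ weakly in $L^\gamma$ as $\tau\to\infty$.

Next, testing \eqref{mom} with $\eta(\tau-k)y$ gives
\[
\iint\eta(\tau-k)\big(n|y|^2-dP\big)=O(\delta_k).
\]
The profile satisfies $\int n_*|y|^2=d\int P_*$. Average $F$ against
$\eta(\tau-k)$ and use \eqref{strong}. Since $F$ has a limit, we find
\[
\lim_{\tau\to\infty}F(\tau)=\int\frac{P_*}{\gamma-1}+\frac12\int n_*|y|^2 .
\]
Weak lower semicontinuity now forces
\[
\ep K\to0,\qquad \int\Theta^\gamma\to\int\Theta_*^\gamma,\qquad
\int n|y|^2\to\int n_*|y|^2 .
\]
By uniform convexity, $\Theta\to\Theta_*$ in $L^\gamma$, and so $P\to P_*$ in
$L^1$. Weak convergence together with convergence of second moments gives
$W_2(n,n_*)\to0$ \cite[Theorem 7.12]{Vil}. In the original variables this is
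\eqref{conv}. The converse statement is Lemma \ref{A3}. \qed

\subsection{Proof of Theorem \ref{thm2}}

Now $d=1$, and $e^{-\tau}\simeq t^{-1/(\gamma+1)}$. Let
\[
m(y,\tau)=\int_{-\infty}^yn\,dy',\qquad Y(\xi,\tau)=\sup\{y:m(y,\tau)\le\xi\}.
\]
The function $m$ is locally Lipschitz, with $m_y=n$ and $m_\tau+vm_y=0$. It maps
the measure $n\,dy$ to $d\xi$ on $(0,M)$.

Let $\psi$ be left continuous and of bounded variation, with
$\psi(0)=\psi(M)=0$. Then
$\psi(m(y))=\int\mathbf 1_{\{Y(\xi)<y\}}d\psi(\xi)$. Let $m_*,Y_*$ be the
functions attached in the same way to a second density. If
$Y,Y_*\in L^1(|d\psi|)$, Fubini's theorem gives
\begin{equation}\label{fub}
\int\psi(m)\,dy=-\int Y\,d\psi,\qquad
\int|\psi(m)-\psi(m_*)|\,dy\le\int|Y-Y_*|\,|d\psi| .
\end{equation}

\subsubsection{The terminal entropy}

Test the second equation of \eqref{mass} with $\chi(m)$, where $\chi\ge0$ is
Lipschitz. Since $\chi(m)$ is transported, $\int\vartheta\chi\,d\xi$ is
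nondecreasing in $\tau$. Using a countable dense set of such $\chi$, we see that
$\vartheta$ increases to a limit $\vartheta_\infty$ with values in $(0,\infty]$.

Let $0\le\Pi\in H_0^1(0,M)$. From $\mathcal H(P|\Pi(m))\ge0$ and \eqref{fub},
\[
\frac\gamma{\gamma-1}\int\vartheta\,\Pi^{1-\frac1\gamma}d\xi
-\frac12\int(\Pi')^2d\xi\le\int\frac P{\gamma-1}dy+\frac12\int Y^2d\xi\le C .
\]
By monotone convergence, $\vartheta_\infty$ satisfies the hypothesis of Lemma
\ref{A2}. From now on $\Pi$, $Y_*=-\Pi'$, $m_*$, $n_*$ and $P_*$ are the
functions given by that lemma.

Set $U=\int Y_*^2$, $F_*=\frac U{\gamma-1}+\frac U2$, $\hat P=\Pi(m)$ and
$\hat\Theta=\hat P^{1/\gamma}$. Define
\begin{gather*}
\mathcal W=\frac12\int(Y-Y_*)^2d\xi=\frac12W_2^2(n,n_*),\qquad
\mathcal B=\int\mathcal H(P|\hat P)\,dy,\\
\mathcal S=\frac\gamma{\gamma-1}\int(\vartheta_\infty-\vartheta)
\Pi^{1-\frac1\gamma}d\xi .
\end{gather*}
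Then $\mathcal W$ is bounded and $\mathcal S$ decreases to zero. By \eqref{fub}
and Lemma \ref{A2},
\begin{equation}\label{ids}
\int\hat P\,dy=\int YY_*\,d\xi,\qquad
\int\hat\Theta^{\gamma-1}\Theta\,dy=U-\frac{\gamma-1}\gamma\mathcal S .
\end{equation}
Let $G=F-F_*+C_1\ep$, where $C_1$ is so large that $G'\le-bK$; see Lemma
\ref{energy}. Expanding $\mathcal B$ and $\mathcal W$ with \eqref{ids}, we obtain
\begin{equation}\label{G}
G=\frac\ep2K+\mathcal B+\mathcal W-\mathcal S+O(\ep).
\end{equation}
Thus $G$ is nonincreasing with a nonnegative limit, and so $G\ge0$.

\subsubsection{The decay estimate}

Let $\mathcal C=\int nv\,(y-Y_*(m))\,dy$, so that
$\mathcal C^2\le2K\mathcal W$. Testing \eqref{mom} with $y-Y_*(m)$ gives
\begin{equation}\label{vir}
(\ep\mathcal C)'+(1+2\ep)\mathcal C=\ep K+\int P\big(1-nY_*'(m)\big)dy
-\omega\int Y(Y-Y_*)\,d\xi .
\end{equation}
To justify this, first replace $Y_*$ by the Lipschitz function that has
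derivative $\min(Y_*',j)$ and agrees with $Y_*$ at $M/2$. These functions
converge to $Y_*$ in $L^2$ as $j\to\infty$, and the pressure term converges
monotonically.

Where $n>0$, we have
$nY_*'(m)=n\vartheta_\infty(m)/\hat\Theta\ge\Theta/\hat\Theta$. Young's
inequality gives $(\gamma-1)z^\gamma(1-z)\le z-z^\gamma$ for $z\ge0$. Taking
$z=\Theta/\hat\Theta$ and using \eqref{ids}, we get
\[
\int P\big(1-nY_*'(m)\big)dy\le\int\frac{\hat\Theta^{\gamma-1}\Theta-P}{\gamma-1}dy
=\frac U{\gamma-1}-\frac{\mathcal S}\gamma-\int\frac P{\gamma-1}dy .
\]
Also $\int Y(Y-Y_*)=\frac12\int Y^2-\frac U2+\mathcal W$. So \eqref{vir} implies
\[
(\ep\mathcal C)'+(1+2\ep)\mathcal C\le\frac32\ep K-G-\mathcal W
-\frac{\mathcal S}\gamma+C\ep .
\]
For $L=G+2\ep\mathcal C$ it follows that
\[
L'+2L+\frac2\gamma\mathcal S\le-(b-3\ep)K-2\mathcal C-2\mathcal W+C\ep
\le2\mathcal W\Big(\frac1{b-3\ep}-1\Big)+C\ep\le C\ep .
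\]
The function $e^{2\tau}\ep=e^{-a\tau}$ is integrable. Hence
\[
e^{2\tau}L(\tau)+\frac2\gamma\int_{\tau-1}^\tau e^{2s}\mathcal S(s)\,ds\le C .
\]
As $\mathcal S$ is nonincreasing, this gives $L+c_0\mathcal S\le Ce^{-2\tau}$
with $c_0=(1-e^{-2})/\gamma<1$. On the other hand, by \eqref{G},
\[
2\ep|\mathcal C|\le\frac{c_0}2\cdot\frac\ep2K+C\ep\mathcal W
\le\frac{c_0}2(G+\mathcal S)+C\ep .
\]
We conclude that $G+\mathcal S\le Ce^{-2\tau}$. Using \eqref{G} once more,
\begin{equation}\label{decay}
\ep K+\mathcal B+\mathcal W+\mathcal S\le Ce^{-2\tau}.
\end{equation}
Lemma \ref{elem} gives $\|P-\hat P\|_1\le C\mathcal B^{1/2}$, and \eqref{fub}
gives $\|\hat P-P_*\|_1\le(2U\mathcal W)^{1/2}$. This proves \eqref{rate} for
large $t$, and hence for $t\ge1$.

\subsubsection{Convergence of the density}

Let $\psi=1/\vartheta_\infty$ and $\Theta_*=P_*^{1/\gamma}$, so that
$n_*=\Theta_*\psi(m_*)$. First,
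\[
\|n-\Theta\psi(m)\|_1=\int(1-\vartheta/\vartheta_\infty)\,d\xi\to0 .
\]
Choose $\tilde\psi\in C_c(0,M)$ such that
$\int\vartheta_\infty|\psi-\tilde\psi|\,d\xi$ is as small as we wish. This number
bounds both $\|\Theta(\psi-\tilde\psi)(m)\|_1$ and
$\|\Theta_*(\psi-\tilde\psi)(m_*)\|_1$. By \eqref{rate}, $\Theta\to\Theta_*$ in
$L^\gamma$ and $m\to m_*$ pointwise. By the second moment bound, the supports of
$\tilde\psi(m)$ lie in a fixed compact set. Therefore
$\Theta\tilde\psi(m)\to\Theta_*\tilde\psi(m_*)$ in $L^1$. It follows that
$n\to n_*$ in $L^1$, which completes the proof of (i).

For (ii), take $\vartheta_\infty\simeq1$ left continuous, and let
$D=\Pi^{1/\gamma}/\vartheta_\infty=1/Y_*'$. Concavity gives
$\Pi\ge c\min(\xi,M-\xi)$. Then $\Pi''$ is integrable, and so
$\Pi\simeq\min(\xi,M-\xi)$. Put $\iota=e^{-\tau}$, $\mathcal I=(\iota,M-\iota]$
and
\[
X=\int_{\{m\in\mathcal I\}}|n-D(m)|\,dy
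\le\int_{\mathcal I}\Big(1-\frac\vartheta{\vartheta_\infty}\Big)d\xi
+C\int_{\{m\in\mathcal I\}}|\Theta-\hat\Theta|\,dy .
\]
We claim that $X\le C\iota$. On $\mathcal I$ we have
$\Pi^{1/\gamma-1}\le C/\iota$, so the first integral is at most
$C\mathcal S/\iota$. Where $|\Theta-\hat\Theta|\ge\hat\Theta/2$, Lemma \ref{elem}
gives $|\Theta-\hat\Theta|\le C\hat\Theta^{1-\gamma}\mathcal H(P|\hat P)$. This
region contributes at most $C\mathcal B/\iota$. Elsewhere
$\hat\Theta\le2\Theta\le Cn$, and
$|\Theta-\hat\Theta|^2\le Cn\hat\Theta^{1-\gamma}\mathcal H(P|\hat P)$. That
region contributes at most
$C\mathcal B^{1/2}(\int\Pi^{1/\gamma-1}d\xi)^{1/2}\le C\mathcal B^{1/2}$. The
claim follows from \eqref{decay}.

With $D_\iota=D\mathbf 1_{\mathcal I}$, \eqref{fub} gives
\begin{equation}\label{last}
\|n-n_*\|_1\le4\iota+X+\int|Y-Y_*|\,|dD_\iota| .
\end{equation}
For $\xi_1<\xi_2$, the increments of $Y$ and $Y_*$ are the integrals of $1$ and
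of $n/D(m)$ over the set $\{\xi_1<m\le\xi_2\}$. Hence
\[
\big|(Y-Y_*)(\xi_2)-(Y-Y_*)(\xi_1)\big|\le
\int_{\{\xi_1<m\le\xi_2\}}\frac{|n-D(m)|}{D(m)}\,dy .
\]
Pick $\xi_0\in(M/3,2M/3)$ with $|Y-Y_*|(\xi_0)\le C\mathcal W^{1/2}$. Apply the
last inequality between $\xi_0$ and $\xi$, and integrate against
$|dD_\iota|(\xi)$. For $s\in\mathcal I$, the variation of $D_\iota$ on the side of
$s$ away from $\xi_0$ is at most $C\min(s,M-s)^{1/\gamma}\le CD(s)$. By Fubini's
theorem, the integral in \eqref{last} is at most $C(\mathcal W^{1/2}+X)$. This
proves (ii). Optimality is shown in Lemma \ref{A3}. \qed

\section{Appendix}

The first lemma is a uniqueness statement, proved by a standard scaling
comparison.

\begin{lemma}\label{A1}
Let $d\ge2$. A regular profile is determined by $\Sigma=\int P_*^{1/\gamma}$ and
by $\theta_*$, viewed as a function of
$s=\int_{|y|<r}P_*^{1/\gamma}\in(0,\Sigma)$.
\end{lemma}

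\begin{proof}
As functions of $s$, the radius and the pressure satisfy
\[
\frac{|S_1|}d\,r(s)^d=\int_0^sP_*^{-1/\gamma}ds',\qquad
P_*(s)=\frac1{|S_1|}\int_s^\Sigma\frac{r^{2-d}}{\theta_*}\,ds' .
\]
Let $(r_1,P_1)$ and $(r_2,P_2)$ come from two regular profiles with the same
data. Since $r_i(s)\simeq s^{1/d}$, the number $\lambda=\sup r_1/r_2$ is finite.
The second formula gives $P_1\ge\lambda^{2-d}P_2$. The first then gives
$\lambda^d\le\lambda^{(d-2)/\gamma}$, so $\lambda\le1$. By symmetry $r_1=r_2$,
and hence $P_1=P_2$.
\end{proof}

The next lemma constructs the one-dimensional profile with a given entropy.

\begin{lemma}\label{A2}
Let $\vartheta_\infty:(0,M)\to(0,\infty]$ be measurable, and suppose that
\[
\mathcal J(\Pi)=\frac\gamma{\gamma-1}\int\vartheta_\infty\Pi^{1-\frac1\gamma}d\xi
-\frac12\int(\Pi')^2d\xi
\]
is bounded above on $\{\Pi\in H^1_0(0,M):\Pi\ge0\}$. Then
$\vartheta_\infty\in L^1_{\rm loc}$, and $\mathcal J$ has a unique maximizer
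$\Pi$. It is concave and positive in $(0,M)$, and $Y_*=-\Pi'$ satisfies
\[
Y_*'=\vartheta_\infty\Pi^{-1/\gamma},\qquad
\int\vartheta_\infty\Pi^{1-\frac1\gamma}d\xi=\int Y_*^2\,d\xi .
\]
Let $m_*$ be the inverse of $Y_*$, extended by $0$ and $M$. Then $n_*=m_*'$ and
$P_*=\Pi(m_*)$ form a profile, and $P_*^{1/\gamma}=n_*\vartheta_\infty(m_*)$.
\end{lemma}

\begin{proof}
Let $\alpha=1-1/\gamma$. Applying the upper bound to $|\Pi|/\|\Pi'\|_2$ gives
$\int\vartheta_\infty|\Pi|^\alpha\le C\|\Pi'\|_2^\alpha$ on $H_0^1$. Thus
$\vartheta_\infty\in L^1_{\rm loc}$, and $\mathcal J\to-\infty$ as
$\|\Pi'\|_2\to\infty$. Since
$|\Pi_1^\alpha-\Pi_2^\alpha|\le|\Pi_1-\Pi_2|^\alpha$, the functional is
continuous. It is also strictly concave, so it has a unique maximizer.

For $0\le\chi\in C_c^\infty(0,M)$, monotone convergence of the difference
quotients gives $\int\vartheta_\infty\Pi^{-1/\gamma}\chi\le\int\Pi'\chi'$. So
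$\Pi$ is concave and positive in $(0,M)$. Variations of either sign are now
admissible, and they give the equation for $Y_*'$. Differentiating
$\mathcal J(s\Pi)$ at $s=1$ gives the integral identity.

Since $Y_*'>0$ a.e., $m_*$ is absolutely continuous, and $n_*=1/Y_*'(m_*)$ on the
range of $Y_*$. Finally $P_*'=-Y_*(m_*)n_*=-yn_*$, and
$\int P_*=\int y^2n_*=\int Y_*^2$ by \eqref{fub}.
\end{proof}

The last lemma uses explicit solutions. They are the variable-entropy version of
those of Liu \cite{Liu}; see \cite{Sid} for affine motions without damping.

\begin{lemma}\label{A3}
Every regular profile is the limit of a uniformly bounded entropy solution. For
$d=1$, this solution can be chosen so that $R^{-1}W_2(\rho,\bar\rho)$,
$R^a\|p-\bar p\|_{L^1}$ and $\|\rho-\bar\rho\|_{L^1}$ are all at least $c/R$ for
large $t$.
\end{lemma}

\begin{proof}
Let $\ddot\ell+\dot\ell=\ell^{-a-1}$, $\ell(0)=1$ and $\dot\ell(0)=0$. The
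quantity $\frac12\dot\ell^2+\frac1a\ell^{-a}$ is nonincreasing, so $\ell\ge1$ and
$\dot\ell$ is bounded. Fix $x_0\in\R^d$, and with $x'=(x-x_0)/\ell$ set
\[
\rho=\ell^{-d}n_*(x'),\qquad p=\ell^{-d\gamma}P_*(x'),\qquad
u=\dot\ell\,x'\mathbf 1_{\{\rho>0\}} .
\]
By \eqref{hydro}, this is a uniformly bounded entropy solution, with equality in
\eqref{ineq}. By the convergence already proved, the rescaled solution tends to
some profile. Its second moment converges, so $\ell/R\to\lambda\in(0,\infty)$.
The limit is then
$(\lambda^{-d}n_*(\cdot/\lambda),\lambda^{-d\gamma}P_*(\cdot/\lambda))$, and this
satisfies \eqref{hydro} only for $\lambda=1$.

Now let $d=1$ and $x_0\ne0$. The first moments of $n_*$ and $P_*$ vanish, while
$\int yn=Mx_0/R$ and $\int yP=(x_0/R)\int P$. All supports stay in a fixed
bounded interval. The lower bounds follow.
\end{proof}

\end{document}
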